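\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\supp}{\mathrm{supp}}
\theoremstyle{plain}
\newtheorem*{mth}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Second smallest weight and low weight words of Orthogonal Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
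We determine the second smallest weight of the orthogonal Grassmann code
$\cP_{n,k}$ for all $2\le k<n$ when $q$ is even, and for all $2\le k\le n-2$ when
$q$ is odd. The words of minimum weight are all equivalent and, for $k\ge3$, so
are those of second smallest weight. For $k\le n-2$ we show that every word of
weight at most $q^D$, where $D$ is the dimension of the orthogonal Grassmannian,
comes from a decomposable form, and we list all such weights. The case
$(n,k)=(3,2)$ proves a conjecture of Cardinali and Giuzzi for $q$ even.
\end{abstract}

\section{Introduction}
A finite set $\Omega$ of points of a projective space over $\FF_q$ defines a
linear code, whose words are obtained by evaluating linear forms at fixed
representatives of the points. The weight of a word counts the points of $\Omega$
off the corresponding hyperplane, so the words of low weight describe the largest
hyperplane sections of $\Omega$. The \emph{orthogonal Grassmann code} $\cP_{n,k}$
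arises when $\Omega$ is the Pl\"ucker image of the set of totally singular
$k$-subspaces of a non-degenerate quadratic space of dimension $2n+1$.

Cardinali and Giuzzi \cite{CG13} introduced these codes and found their minimum
distance for $n=k=2$ and $n=k=3$. Later work has concentrated on $k=2$. The
minimum distance of $\cP_{n,2}$ is $q^{4n-5}-q^{3n-4}$; see \cite{CGKP} for $q$
odd and \cite{CG18} for $q$ even. The Main Theorem of \cite{CG18} also says that,
for $q$ even, the minimum weight words are all equivalent and the second smallest
weight is $q^{4n-5}-q^{2n-3}$ if $n\ne3$. The same value is conjectured there for
$n=3$. For $q$ odd, Kaipa and Gupta \cite{KG} have recently found the second
smallest weight and some higher weights of $\cP_{n,2}$; for $n=3$ the former is
$q^7-q^4$, so the conjecture fails in odd characteristic. For ordinary Grassmann
codes, the minimum weight words are the decomposable ones \cite{No}, and the
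second smallest weight and its words are determined in \cite{DD,KS}.

Our aim is to extend the Main Theorem of \cite{CG18} to every $k<n$, with no
exception on $n$ or on the even prime power $q$, and to go further up the
spectrum. A word is called \emph{decomposable} if it is induced by a form
$h_1\wedge\dots\wedge h_k$ with the $h_i$ linear. Two words are \emph{equivalent}
if an isometry carries one to a non-zero multiple of the other. Put
\[ m:=n-k,\qquad D=D(n,k):=2km+\binom{k+1}{2},\qquad
   \pi_s:=\prod_{i=1}^{s}\bigl(1-q^{-2(m+i)}\bigr). \]

\begin{mth}
Let $2\le k<n$. If $q$ is odd, assume $k\le n-2$.
\begin{enumerate}[{\rm (1)}]
\item The minimum distance of $\cP_{n,k}$ is $q^D(1-q^{-m-1})$, and the words
attaining it are all equivalent.
\item The second smallest weight of $\cP_{n,k}$ is
\[ q^D(1-q^{-2m-2})\ \text{ if }k=2,\qquad
   q^D(1-q^{-m-2})(1-q^{-2m-2})\ \text{ if }k\ge3. \]
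For $k\ge3$ the words attaining it are decomposable and all equivalent.
\item If $k\le n-2$, every word of weight at most $q^D$ is decomposable. The
non-zero weights not exceeding $q^D$ are exactly
\begin{gather*}
q^D\pi_s\quad(0\le 2s\le k),\qquad q^D\pi_s(1-q^{-m-s-1})\quad(0\le 2s<k),\\
q^D\pi_s(1+q^{-m-s-1})\quad(2m<2s<k).
\end{gather*}
\end{enumerate}
\end{mth}

Together with the results of \cite{CG18,KG} for $n=2$ and of \cite{KG} for $n=3$,
this completes the picture for lines.

\begin{corollary}
For $n\ge2$ the second smallest weight of $\cP_{n,2}$ is $q^{4n-5}-q^{2n-3}$,
unless $n=3$ and $q$ is odd, when it is $q^7-q^4$.
\end{corollary}

We do not settle the case $k=n$, nor the case $k=n-1\ge3$ with $q$ odd; see
Remark~\ref{final}.

The paper is organized as follows. Section~\ref{s:pre} fixes the notation and
compares the weight of a word with the weights of its residues.
Section~\ref{s:main} contains the proof of the Main Theorem. The recursion over
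residues and its link with eigenvectors for $k=2$ come from \cite{CGKP,CG16}, and
the division into cases according to the position of the nucleus follows
\cite{CG18}.

\section{Preliminaries}\label{s:pre}
\subsection{Orthogonal and symplectic Grassmann codes}\label{s:codes}
Let $V$ be a space of dimension $2n+1$ over $\FF_q$ with a non-degenerate
quadratic form $\eta$, and let $\beta$ be the polar form of $\eta$. We call $n$
the \emph{rank} of $V$ and write $x^\flat:=\beta(x,\cdot)$. The subspace
$N:=V^\perp$ is zero for $q$ odd; for $q$ even it is a point $\langle e_0\rangle$,
the \emph{nucleus}. Set $\beta_0:=\beta$ for $q$ even and $\beta_0:=0$ for $q$
odd. Dimensions are vector dimensions, \emph{singular} means totally singular, and
we use the same letter for a point and a vector spanning it. With
$[i]:=(q^i-1)/(q-1)$, the quadric $\cQ$ of singular points has $[2n]$ elements.

By a $k$-form we mean an alternating $k$-linear form $\varphi$. We write
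$\iota_x\varphi:=\varphi(x,\dots)$ and $\Rad(\varphi):=\{x:\iota_x\varphi=0\}$. Two
forms induce the same word, in symbols $\varphi\equiv\psi$, if they agree on all
singular $k$-spaces. We call $k$ the \emph{degree} and $m=n-k$ the \emph{corank}
of the word, and denote a word and a form inducing it by the same letter. The zero
form counts as decomposable. Let $\supp(\varphi)$ be the set of singular
$k$-spaces on which $\varphi$ is non-zero, and put
\[ \wt(\varphi):=|\supp(\varphi)|,\qquad w(\varphi):=q^{-D(n,k)}\wt(\varphi). \]

For a non-zero linear form $h$ it is classical that
\begin{equation}\label{e:k1}
 w(h)=1,\quad 1-q^{-n}\quad\text{or}\quad 1+q^{-n}
\end{equation}
according as $\ker h$ is tangent, hyperbolic or elliptic. Thus $\cQ$ spans $V$ if
$n\ge1$. For $n\ge2$, \eqref{e:k1} gives $w(h+h')<w(h)+w(h')$ for non-zero $h,h'$.
So \emph{two hyperplanes never cover $\cQ$}; equivalently, the singular points off
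a hyperplane span $V$.

If $P$ is a singular subspace, then $V_P:=P^\perp/P$ is non-degenerate of rank
$n-\dim P$. Contracting $\varphi$ with a basis of $P$ gives a form $\varphi_P$ on
$V_P$, the \emph{residue} of $\varphi$ at $P$. It has degree $k-\dim P$ and the
same corank as $\varphi$, and $\wt(\varphi_P)$ is the number of members of
$\supp(\varphi)$ containing $P$. Residues of decomposable words are decomposable.

\begin{theorem}[\cite{CP}]\label{t:dim}
For $n\ge2$ the code $\cP_{n,2}$ has dimension $\binom{2n+1}{2}$ if $q$ is odd and
$\binom{2n+1}{2}-1$ if $q$ is even. Equivalently, the $2$-forms $\psi\equiv0$ are
the multiples of $\beta_0$.
\end{theorem}

\begin{lemma}\label{l:tan}
Let $n\ge3$ and $u\in\cQ$. If a $2$-form $\psi$ vanishes on all singular lines of
$u^\perp$, then $\psi+b\beta_0$ vanishes on $u^\perp$ for some $b\in\FF_q$. In
particular the word $\psi$ is decomposable.
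\end{lemma}
\begin{proof}
The singular vectors span $u^\perp$, so $\psi(u,u^\perp)=0$ and $\psi$ induces a
form on $V_u$. Apply Theorem~\ref{t:dim} to this form. A $2$-form vanishing on
$u^\perp$ has the shape $u^\flat\wedge h$.
\end{proof}

Let now $q$ be even and put $\varphi^N:=\iota_{e_0}\varphi$. Its value on a
singular $(k-1)$-space $Y$ is $\varphi_Y(e_0)$. Since $V_Y$ is spanned by singular
vectors, the word $\varphi^N$ depends only on the word $\varphi$. We call
$\varphi$ \emph{symplectic} if $\varphi^N\equiv0$. In this case
$\varphi\equiv\varphi-h\wedge\varphi^N$ for any $h$ with $h(e_0)=1$, so we may and
do assume $N\subseteq\Rad(\varphi)$. Projection from $N$ identifies the singular
subspaces of $V$ with the totally isotropic subspaces of the symplectic space
$V/N$, and the symplectic words with the words of the symplectic Grassmann code.
Residues of symplectic words are symplectic, $\varphi^N$ is always symplectic, and
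a non-zero symplectic word of degree $1$ has $w=1$.

\begin{theorem}[\cite{CG16}]\label{t:sp}
The symplectic line-Grassmann code has minimum distance $q^{4n-5}-q^{2n-3}$. Thus
a non-zero symplectic word of degree $2$ has $w\ge1-q^{-2m-2}$.
\end{theorem}

\subsection{Recursive estimates for the weights}
Let $M$ be the $0/1$ matrix of the relation $\perp$ on $\cQ$, diagonal included.
Its row sums equal $c:=[2n-1]$, and $M^2=q^{2n-2}I+[2n-2]J$, where $J$ is the
all-one matrix. So the eigenvalues of $M$ on the functions of mean zero are
$\pm q^{n-1}$. Note that
\begin{equation}\label{e:c}
 c-q^{n-1}=(q^n+1)[n-1],\qquad [2n]=(q^n+1)[n].
\end{equation}
The \emph{density} of $\fA\subseteq\cQ$ is $|\fA|/[2n]$. If $\fA$ and $\fG$ have
densities $a$ and $g>0$, the Cauchy--Schwarz inequality gives the usual expander
mixing bound (cf.\ \cite{Ha})
\begin{equation}\label{e:mix}
 \Bigl|\frac1{|\fG|}\sum_{p\in\fG}|\fA\cap p^\perp|-ca\Bigr|
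 \le q^{n-1}\sqrt{a(1-a)(1-g)/g}.
\end{equation}

Part a) of the next lemma is \cite[Lemma 2.2]{CGKP}.

\begin{lemma}\label{l:rec}
Let $\varphi$ have degree $k\ge2$ and corank $m\ge0$. For $p\in\cQ$ put
$B(p):=\wt(\varphi_p)$, and let $C(p)$ be the number of members of
$\supp(\varphi)$ contained in $p^\perp$.
\begin{enumerate}[{\rm a)}]
\item $\displaystyle w(\varphi)=\frac{1-q^{-2n}}{1-q^{-k}}\cdot
       \frac1{[2n]}\sum_{p\in\cQ}w(\varphi_p)$.
\item $C(p)\ge q^{2m}B(p)$.
\item If $\varphi$ is symplectic, then $\wt(\varphi)\ge(q-1)q^{k-1}C(p)$ and
 $w(\varphi)\ge(1-q^{-2m-1}+q^{-2m-k})\,w(\varphi_p)$.
\item If $m\ge1$ and $\varphi\not\equiv0$, then
 $w(\varphi)\ge(1-q^{-n})\min\{w(\varphi_p):\varphi_p\not\equiv0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) We have $\sum_pB(p)=[k]\wt(\varphi)$ and $D(n,k)-D(n-1,k-1)=2m+k=2n-k$.

b) A member $X\ni p$ of the support lies in $[2m]$ singular $(k+1)$-spaces $Z$.
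The members inside such a $Z$ are its hyperplanes missing the point
$\Rad(\varphi|_Z)\ne p$. Of these, $q^{k-1}$ contain $p$ and $(q-1)q^{k-1}$ do not,
and each of the latter spans $Z$ together with $p$. Hence
$C(p)-B(p)\ge(q-1)[2m]B(p)$.

c) There are $[k](C(p)-B(p))+q^{k-1}B(p)$ pairs $(Y,X)$ in which $X\subseteq
p^\perp$ is in the support and $Y$ is a hyperplane of $X$ missing $p$. For such a
$Y$, we may view $\varphi_Y$ as a linear form on a symplectic space of dimension
$2m+2$ which is non-zero on the hyperplane defined by $p$. So $Y$ lies in $q^{2m}$
members inside $p^\perp$ and in $(q-1)q^{2m}$ members $X'\not\subseteq p^\perp$.
As $Y=X'\cap p^\perp$, the number $\wt(\varphi)-C(p)$ is at least $q-1$ times the
number of pairs. That is,
\[ \wt(\varphi)\ge q^kC(p)-(q^{k-1}-1)B(p). \]
Both statements now follow from b).

d) Counting the points of $X\cap p^\perp$ for $X\in\supp(\varphi)$ and using b),
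we get
\[ (MB)(p)=[k-1]\wt(\varphi)+q^{k-1}C(p)\ge[k-1]\wt(\varphi)+q^{n+m-1}B(p). \]
Let $b_1,b_2$ be the means of $B$ and $B^2$. Multiplying by $B(p)$ and averaging,
\[ [k-1]\wt(\varphi)\,b_1+q^{n+m-1}b_2\le cb_1^2+q^{n-1}(b_2-b_1^2). \]
By $b_1=[k]\wt(\varphi)/[2n]$, \eqref{e:c} and $[k][n-1]-[k-1][n]=q^{k-1}[m]$, this
reduces to $\wt(\varphi)\ge q^m(q^n-1)\,b_2/b_1$. Finally, $b_2/b_1$ is at least
the smallest non-zero value of $B$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:main}
We assume $m\ge1$ unless stated otherwise. In Section~\ref{s:dec} we compute the
weights of all decomposable words, and in Section~\ref{s:loc} we show that
decomposability can be recognized from the residues. It then remains to prove that
the other words are heavier. Section~\ref{s:in} does so for $q$ odd and for
symplectic words. Section~\ref{s:out} reduces the remaining case to symplectic
words of degree $k-1$ and $k+1$.

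\subsection{Weight of $\varphi$ when $\varphi$ is decomposable}\label{s:dec}
Let $\varphi\ne0$ be a decomposable $k$-form. Then $R:=\Rad(\varphi)$ has
codimension $k$ and determines $\varphi$ up to a scalar, and $\supp(\varphi)$
consists of the singular complements of $R$. The singular vectors of $R\cap
R^\perp$ form a subspace $R_0$ of dimension $k-j$ for some $0\le j\le k$, which we
call the \emph{type} of $\varphi$. The quadratic space $R/R_0$ is non-degenerate of
dimension $2m+1+j$. For $j$ odd put $\epsilon:=1$ if it is hyperbolic and
$\epsilon:=-1$ if it is elliptic. All types and signs occur: choose $R_0$ first,
and then a suitable subspace of codimension $j$ in $V_{R_0}$. If $q$ is even and
$N\subseteq R$, then $R/R_0$ has a nucleus, so $j$ is even.

\begin{lemma}\label{l:dec}
We have $w(\varphi)=\pi_s$ if $j=2s$, and
$w(\varphi)=\pi_s(1-\epsilon q^{-m-s-1})$ if $j=2s+1$.
\end{lemma}
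\begin{proof}
We use induction on $k$, the case $k=1$ being \eqref{e:k1}. For $u_0\notin R$,
each complement of $R$ contains exactly one vector of $u_0+R$. So $\wt(\varphi)$ is
the sum of $\wt(\varphi_u)$ over the singular $u\in u_0+R$. Here $\varphi_u=0$ if
$R\subseteq u^\perp$; otherwise $\varphi_u$ is a non-zero decomposable form whose
radical is isometric to $R\cap u^\perp$.

If $0\ne p\in R_0$, take $u_0\notin p^\perp$. Each coset of $\langle p\rangle$ in
$u_0+R$ contains exactly one singular vector $u$, and $R=\langle p\rangle\oplus
(R\cap u^\perp)$. Thus we get $q^{2m+k}$ residues of the same type and sign as
$\varphi$, and $w(\varphi)=w(\varphi_u)$.

Suppose $R_0=0$, so that $j=k$. If $k=2$, then $R\cap\cQ$ is a parabolic quadric of
rank $n-1$, and the number of singular lines missing it is
\[ \frac{[2n][2n-2]}{q+1}-[2n-2]^2+q\,\frac{[2n-2][2n-4]}{q+1}
   =q^{4n-5}-q^{2n-3}=q^D\pi_1. \]
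If $k\ge3$, take a singular $u_0\ne0$ in $R^\perp$; it lies outside $R$. The
non-zero residues come from $u=u_0+r$ with $r\in R$ singular and non-zero. As
$R\cap u^\perp=R\cap r^\perp$, they have type $j-2$ and the same sign. The number of
such $r$ is $q^{2m+2s}-1$ if $j=2s$, and $(q^{m+s+1}-\epsilon)(q^{m+s}+\epsilon)$ if
$j=2s+1$. Dividing by $q^{2m+k}$ gives the formula.
\end{proof}

\begin{corollary}\label{c:dec}
The two smallest weights of non-zero decomposable words are those in parts {\rm(1)}
and {\rm(2)} of the Main Theorem. The decomposable words attaining the first are
all equivalent, and so are those attaining the second if $k\ge3$. The non-zero
weights at most $q^D$ of decomposable words are those listed in part {\rm(3)}.
\end{corollary}
\begin{proof}
Put $a_s:=\pi_s(1-t)$ with $t=q^{-m-s-1}$. Then $a_{s+1}/a_s=(1+t)(1-t/q)>1$. So
$a_s$ increases to $\lim\pi_s$, while all other values in Lemma~\ref{l:dec} exceed
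this limit. The two smallest values are therefore $a_0,a_1$ if $k\ge3$, and
$a_0,\pi_1$ if $k=2$. Radicals of the same odd type and sign are isometric and meet
$N$ trivially, so they are equivalent by Witt's theorem \cite[Theorem 7.4]{Ta}.

Finally, let $x:=q^{-2m-2}$. If $s>m$, then $\pi_s(1+t)\le(1-x)(1+x)<1$. If
$s\le m$, then $\pi_s(1+t)\ge(1-\frac43x)(1+2x)>1$.
\end{proof}

\subsection{A criterion for decomposability}\label{s:loc}
\begin{lemma}\label{l:uni}
Let $\varphi,\psi$ be decomposable $k$-forms.
\begin{enumerate}[{\rm a)}]
\item If $k\ge3$, $X\in\supp(\varphi)$ and $\varphi_p=\psi_p$ for all points $p$ of
$X$, then $\varphi=\psi$.
\item If $\varphi\equiv\psi$, then $\varphi=\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The two forms agree on $X$. For $\xi\in X^*$ let $s(\xi),s'(\xi)\in V^*$ be the
extensions of $\xi$ vanishing on $\Rad(\varphi)$ and on $\Rad(\psi)$. If
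$\xi(p)=0$, they induce the same form on $V_p$, namely the extension of $\xi$
vanishing on $\Rad(\varphi_p)$. So $s(\xi)-s'(\xi)\in\langle p^\flat\rangle$ for all
points $p$ of $\ker\xi$. As $\dim\ker\xi\ge2$, we get $s=s'$, whence $\varphi=\psi$.

b) By Lemma~\ref{l:dec} we may assume that the word is non-zero. For $k=1$ use that
$\cQ$ spans $V$. For $k=2$ use Theorem~\ref{t:dim}: the form $\varphi-\psi$ has
rank at most $4$, while $\beta$ has rank $2n\ge6$. For $k\ge3$ use a) and
induction.
\end{proof}

In particular, the decomposable form inducing a decomposable symplectic word has
$N$ in its radical, since its contraction with $e_0$ is decomposable and induces
the zero word.

\begin{lemma}\label{l:quad}
Let $\theta\not\equiv0$ have degree $k\ge2$. A quadratic form $g$ vanishing on every
member of $\supp(\theta)$ is a multiple of $\eta$.
\end{lemma}
\begin{proof}
Let $\beta_g$ be the polar form of $g$, let $X\in\supp(\theta)$, and let $Y$ be a
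hyperplane of $X$. Since $V_Y$ has rank $m+1\ge2$, the members of the support
through $Y$ span $Y^\perp$. So $\beta_g(Y,Y^\perp)=0$. For $0\ne y\in X$ the spaces
$Y^\perp$ with $y\in Y$ span $y^\perp$. Hence $\beta_g(y,\cdot)=c_Xy^\flat$, where by
linearity $c_X$ does not depend on $y$. Subtracting $c_X\eta$ from $g$, assume
$c_X=0$. Then $c_{X'}=0$ for every member $X'$ sharing a hyperplane with $X$, and
these members span $\sum_YY^\perp=V$. Thus $\beta_g=0$ and $g$ vanishes on a spanning
set, so $g=0$.
\end{proof}

\begin{theorem}\label{t:glue}
Let $3\le k<n$. If the word $\varphi_p$ is decomposable for every $p\in\cQ$, then so
is the word $\varphi$.
\end{theorem}
\begin{proof}
Assume $\varphi\not\equiv0$ and fix $X\in\supp(\varphi)$. We use two elementary facts.
\begin{enumerate}[(i)]
\item Affine lines which meet pairwise, and whose directions are distinct and span a
space of dimension at least $3$, have exactly one common point.
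\item If $\psi$ is a decomposable $2$-form and $\psi(x,x')\ne0$, every vector
$\psi$-orthogonal to $x$ and $x'$ lies in $\Rad(\psi)$.
\end{enumerate}

\noindent\fbox{Suppose $k\ge4$.}
By Lemma~\ref{l:uni}, for each non-zero proper subspace $P$ of $X$ the word
$\varphi_P$ is induced by a unique decomposable form $\delta_P$ on $V_P$. Let
$\xi\in X^*$ and let $p$ be a point of $\ker\xi$. There is exactly one linear form on
$V_p$ which extends $\xi$ and vanishes on $\Rad(\delta_p)$. View it as a form on
$p^\perp$; its extensions to $V$ make up an affine line $L_p(\xi)\subseteq V^*$ with
direction $p^\flat$. If $p'$ is another point of $\ker\xi$ and
$\ell=\langle p,p'\rangle$, all elements of $L_p(\xi)$ and $L_{p'}(\xi)$ induce on
$V_\ell$ the extension of $\xi$ vanishing on $\Rad(\delta_\ell)$. So they are
congruent modulo $\langle p^\flat,p'^\flat\rangle$, and the two lines meet. By (i) the
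lines $L_p(\xi)$ have a common point $s(\xi)$.

The map $s$ is linear: $s(\xi+t\xi')-s(\xi)-ts(\xi')$ lies in $\langle
p^\flat\rangle$ for all points $p$ of $\ker\xi\cap\ker\xi'$, a space of dimension at
least $2$. Let $\psi$ be the decomposable form which agrees with $\varphi$ on $X$ and
has radical $R:=\bigcap_\xi\ker s(\xi)$. By construction $\psi_p=\delta_p$ for all
points $p$ of $X$.

Define a quadratic form on $V=X\oplus R$ by $g(x+r):=\beta(x,r)$. It is non-zero and
vanishes on $X^\perp$, so it is not a multiple of $\eta$. Let $u=x+r$ be singular with
$g(u)\ne0$, and put $Y:=X\cap u^\perp$. As $x\notin Y$, the singular space
$\langle Y,u\rangle$ is a complement of $R$. The decomposable words $\varphi_u$ and
$\psi_u$ have degree $k-1\ge3$ and the same residue at every point of
$\langle Y,u\rangle/u$, because $\varphi_p\equiv\psi_p$ for $p\in Y$. By
Lemma~\ref{l:uni}, $\varphi_u\equiv\psi_u$. Hence $g$ vanishes on every member of
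$\supp(\varphi-\psi)$, and Lemma~\ref{l:quad} forces $\varphi\equiv\psi$.

\medskip\noindent\fbox{Suppose $k=3$.}
Choose a basis of $X$ with $\varphi(e_1,e_2,e_3)=1$. Put
$h_1:=\varphi(\cdot,e_2,e_3)$, $h_2:=\varphi(e_1,\cdot,e_3)$,
$h_3:=\varphi(e_1,e_2,\cdot)$, $R:=\bigcap\ker h_i$ and $R':=R\cap X^\perp$. Then
$V=X\oplus R$, the space $R'\cong V_X$ has rank $m\ge1$, and
\[ \varphi=h_1\wedge h_2\wedge h_3+\sum_ih_i\wedge\omega_{e_i}+\tau, \]
where the $2$-form $\omega_p$ depends linearly on $p\in X$, and $X$ lies in the
radicals of $\omega_p$ and $\tau$. Let $\Theta:=\sum_ih_i\wedge e_i^\flat$.

\begin{claim}
We may assume $\varphi=h_1\wedge h_2\wedge h_3+\Theta\wedge a+\tau$, where $a\in V^*$
vanishes on $X$, and $a=0$ if $q$ is even.
\end{claim}
\begin{proof}
By Theorem~\ref{t:dim}, for $0\ne p\in X$ some form $\iota_p\varphi+b_p\beta_0$ is
decomposable on $p^\perp$. Let $q$ be even. Applying (ii) to two vectors of $X$ gives
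$\omega_p=b_p\beta$ on $R'$. So $p\mapsto b_p$ is linear and extends to some
$b\in V^*$. Replace $\varphi$ by $\varphi+b\wedge\beta$, which induces the same word,
and redefine $h_i,R,\omega_p,\tau$ accordingly. In either characteristic,
$\iota_p\varphi$ is now decomposable on $p^\perp$.

By (ii), $\omega_p$ vanishes on $R\cap p^\perp$, so $\omega_p\wedge p^\flat=0$. Write
$\omega_{e_i}=e_i^\flat\wedge a_i$ with $a_i\in(V/X)^*$. Taking $p=e_i+e_j$ gives
$e_i^\flat\wedge e_j^\flat\wedge(a_i-a_j)=0$. By (i), the three lines
$a_i+\langle e_i^\flat\rangle$ have a common point $a$. If $q$ is even, then
$X\subseteq\Rad(\Theta+\beta)$, so we can add $\beta\wedge a$ to $\varphi$ and absorb
$(\Theta+\beta)\wedge a$ into $\tau$.
\end{proof}

\begin{claim}
We have $a=0$ and $X^\perp\subseteq\Rad(\tau)$.
\end{claim}
\begin{proof}
Let $0\ne y\in R'$ be singular and put $u:=e_2+y$. For some scalar $b$, taken to be $0$
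if $q$ is odd, the form
\[ \psi:=\iota_u\varphi+b\beta_0
   =h_3\wedge h_1+e_2^\flat\wedge a+a(y)\Theta+b\beta_0+\iota_y\tau \]
is decomposable on $u^\perp\supseteq X$. We have $\psi(e_3,e_1)=1$ and
$\iota_{e_2}\psi=(a(y)+b)e_2^\flat$. By (ii), the latter form vanishes on $u^\perp$.
So $a(y)+b=0$, and as one summand is zero, both are.

Now (ii) shows that $\psi$ vanishes on $R\cap u^\perp$. Since $e_2^\flat=-y^\flat$ on
$u^\perp$, the $2$-form $\iota_y\tau-y^\flat\wedge a$ vanishes on $u^\perp$, that is,
it is divisible by $(e_2+y)^\flat$. By symmetry it is divisible by the three
independent forms $(e_i+y)^\flat$, so it is zero. If $q$ is odd, take singular
$y,y'\in R'$ with $\beta(y,y')=1$. Then
$a=\iota_{y'}\iota_y\tau=-\iota_y\iota_{y'}\tau=-a$. Hence $a=0$ and $\iota_y\tau=0$ in
all cases, and the singular vectors $y$ span $R'$.
\end{proof}

Thus $\tau=t\,e_1^\flat\wedge e_2^\flat\wedge e_3^\flat$ with $t\in\FF_q$. Two
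hyperplanes do not cover the quadric of $V_{\langle e_1,e_3\rangle}$, so there is a
singular $u\in\langle e_1,e_3\rangle^\perp$ with $h_2(u)=1$ and $\beta(e_2,u)\ne0$.
Adding multiples of $e_1$ and $e_3$, we get $h_1(u)=h_3(u)=0$. For some $b$ the form
\[ \iota_u\varphi+b\beta_0=h_3\wedge h_1+t\beta(e_2,u)\,e_3^\flat\wedge e_1^\flat+b\beta_0 \]
is decomposable on $u^\perp$. By (ii) it vanishes on $\langle
e_1,e_3,u\rangle^\perp\cap\ker h_1\cap\ker h_3$. As $m\ge1$, $\beta$ does not vanish
there, so $b\beta_0=0$. The forms $h_1,h_3,e_1^\flat,e_3^\flat,u^\flat$ are independent,
as one sees by evaluating a relation on $X$. So $t\ne0$ would give rank $4$ on
$u^\perp$. Therefore $\varphi=h_1\wedge h_2\wedge h_3$.
\end{proof}

\subsection{Weight of $\varphi$ when $N\subseteq\Rad(\varphi)$}\label{s:in}
In this section either $q$ is odd or $\varphi$ is symplectic. We start with a bound for
all symplectic words. Put $\sigma:=(1-q^{-3})(1-q^{-4})$.

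\begin{lemma}\label{l:sp}
Let $q$ be even and let $\varphi\not\equiv0$ be symplectic.
\begin{enumerate}[{\rm a)}]
\item If $m\ge1$, then $w(\varphi)>\sigma$.
\item If $m=0$, then $w(\varphi)\ge(1-q^{-2})\sigma$. If moreover $n\le3$, then
$w(\varphi)\ge1-q^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The case $k=1$ is clear. For $k\ge2$, Theorem~\ref{t:sp} and Lemma~\ref{l:rec}\,d)
give $w(\varphi)\ge(1-q^{-4})\prod_{i=4}^n(1-q^{-i})>\sigma$.

b) We work in $V/N$ and use induction on $n$, the case $n=1$ being clear. If the
points $p$ with $\varphi_p\equiv0$ are pairwise orthogonal, there are at most $[n]$ of
them. Lemma~\ref{l:rec}\,a) then shows that $w(\varphi)$ is at least the smallest
non-zero $w(\varphi_p)$.

Otherwise two of these points span a hyperbolic line $H$. For $p\in H$ the residue
$\varphi_p$ is the restriction of $\iota_p\varphi$ to $H^\perp$, which is linear in $p$.
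So every $X\in\supp(\varphi)$ misses $H$, and $X\cap H^\perp$ has dimension $n-2$. Let
$Y$ be a totally isotropic $(n-2)$-space of $H^\perp$ with Pl\"ucker vector $\mathbf y$,
and write $Y^\perp/Y=H\perp H'$. The form $\varphi_Y$ vanishes on $H\times H'$, so
$\varphi_Y=a\beta|_H+a'\beta|_{H'}$. Here
\[ a=\varphi(\mathbf y\wedge x\wedge x'),\qquad a'=\varphi(\mathbf y\wedge v\wedge v') \]
for hyperbolic pairs $x,x'$ of $H$ and $v,v'$ of $H'$. Exactly $q^3-q$ totally isotropic
lines of $H\perp H'$ miss $H$, and $\varphi_Y$ is non-zero on all of them if $a\ne a'$
and on none otherwise. The map $\mathbf y\mapsto\mathbf y\wedge v\wedge v'$ is the
restriction of the linear isomorphism $\bigwedge^{n-2}H^\perp\to\bigwedge^nH^\perp$
defined by $\beta$ and its volume form. Hence $a-a'$ is the value at $\mathbf y$ of a
symplectic word $\psi$ of corank $1$ on $H^\perp$, and $w(\varphi)=(1-q^{-2})w(\psi)$.
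Now $w(\psi)=1$ if $n\le3$, and a) applies otherwise.
\end{proof}

\begin{theorem}\label{t:in}
Suppose that $m\ge2$, $N\subseteq\Rad(\varphi)$ and the word $\varphi$ is not
decomposable. Then $w(\varphi)>1$. If $q$ is even, then
$w(\varphi)>(1+q^{-2})(1-q^{-3})$, and if also $m\ge3$, then
$w(\varphi)>(1-q^{-3})^{-1}$.
\end{theorem}
\begin{proof}
Fix $q$ and $m$. To a word $\varphi$ as in the statement, of degree $k\ge2$, attach the
sets $\fZ\subseteq\fF\subseteq\fD\subseteq\cQ$ given by
\begin{align*}
\fZ(\varphi)&:=\{u:\varphi_u\equiv0\},\\
\fF(\varphi)&:=\fZ(\varphi)\cup\{u:\varphi\text{ agrees with a decomposable form on all
 singular $k$-spaces of }u^\perp\},\\
\fD(\varphi)&:=\{u:\text{the word }\varphi_u\text{ is decomposable}\}.
\end{align*}
By induction on $k$ we shall find upper bounds $z_k,f_k,d_k$ for their densities and a
lower bound $\nu_k$ for $w(\varphi)$, valid for all such $\varphi$. We take $d_2=1$.

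\begin{claim}\label{c:base}
Let $k=2$. Then $|\fF|\le[2n-4]+[4]$ for $q$ even and $|\fF|\le3[2n-4]$ for $q$ odd. In
particular, $\fF$ has density at most $3q^{-4}$.
\end{claim}
\begin{proof}
Here $n\ge4$. On $V/N$ write $\varphi(x,y)=\beta(Tx,y)$. The points of $\fZ$ are the
points of $\cQ$ which give eigenvectors of $T$. Every form $\varphi+b\beta_0$ has rank at
least $4$. By Lemma~\ref{l:tan}, if $u\in\fF\setminus\fZ$, then one of these forms has
rank at most $2$ on $u^\perp$. That form has rank $4$, and its radical lies in $u^\perp$.

Let $q$ be even. The eigenspaces of $T$ are the radicals $K_b\subseteq V/N$ of the forms
$\varphi+b\beta$. They are independent, pairwise orthogonal and of dimension at most
$2n-4$. If none has dimension $2n-4$, then $\fF=\fZ$ and the bound follows from the
convexity of $i\mapsto[i]$. If $\dim K_b=2n-4$, all other eigenspaces lie in the $4$-space
$K_b^\perp$, and any of them of dimension $2n-4$ equals $K_b^\perp$. So
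$\fF\subseteq K_b\cup K_b^\perp$.

Let $q$ be odd and $K:=\Rad(\varphi)$. The eigenspaces with non-zero eigenvalue lie in
$K^\perp$, and they are singular because $\varphi$ is alternating. So they contain at most
$2[n]$ points in all. If $\dim K\le2n-5$, then $|\fF|=|\fZ|\le[2n-5]+2[n]$. If
$\dim K=2n-3>n$, then $K$ is not singular, so it has at most $2[2n-4]$ singular points.
Since $\fF\subseteq K\cup K^\perp$, we get $|\fF|\le2[2n-4]+[4]$.
\end{proof}

Let now $k\ge3$. By Theorem~\ref{t:glue} the set $\fG:=\cQ\setminus\fD$ is not empty, and
for $p\in\fG$ the bounds in degree $k-1$ apply to $\varphi_p$. We identify the singular
lines through $p$ with the singular points of $V_p$. If $\fA$ is any of $\fZ,\fF,\fD$, the
definitions show that a singular line through $p$ which meets $\fA(\varphi)$ belongs to
$\fA(\varphi_p)$.

\begin{claim}\label{c:line}
The density of $\fD$ is at most
$\dfrac{q^{n-1}+1}{q^n+1}\bigl(d_{k-1}+(q-1)f_{k-1}\bigr)$.
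\end{claim}
\begin{proof}
Let $\ell$ be a singular line through $p\in\fG$ containing two points $u,u'$ of $\fD$,
scaled so that $p=u+u'$. We show that $\ell\in\fF(\varphi_p)$. This is clear if
$\varphi_\ell\equiv0$. Otherwise, let $\delta,\delta'$ be the decomposable forms inducing
$\varphi_u,\varphi_{u'}$, pulled back to $\ell^\perp$. By Lemma~\ref{l:uni}\,b) we have
$\iota_{u'}\delta=-\iota_u\delta'=:\vartheta\ne0$. So $\delta=h\wedge\vartheta$ and
$\delta'=h'\wedge\vartheta$ with $h,h'$ linear, and $\delta+\delta'$ is decomposable. It has
$p$ in its radical and agrees with $\iota_p\varphi$ on the singular $(k-1)$-spaces of
$\ell^\perp$, as required.

Therefore $|\fD\cap p^\perp|\le[2n-2](d_{k-1}+(q-1)f_{k-1})$ for all $p\in\fG$. By
\eqref{e:mix}, the mean of the left side over $\fG$ is at least $c-q^{n-1}$ times the
density of $\fD$. Now use \eqref{e:c}.
\end{proof}

\begin{claim}\label{c:proj}
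Let $\fA$ be one of $\fZ,\fF,\fD$, let $a'$ be the bound for its density in degree $k-1$,
and suppose that $\fD$ has density at most $d<1$. Put $\lambda:=q^{n-1}/c$. If $a>0$ and
\begin{equation}\label{e:proj}
 a-\lambda\sqrt{\frac{ad}{1-d}}-\frac{(q-1)a(a+\lambda)}{2(1-d)}\ge\frac{a'}q,
\end{equation}
then $\fA$ has density at most $a$. For $\fA=\fZ$ and $k=3$ the third term on the left may
be omitted.
\end{claim}
\begin{proof}
Otherwise $\fA$ has a subset $A$ of density $a_1$ with $a<a_1\le a+1/[2n]$. Each $p\in\fG$
is on at most $a'[2n-2]\le ca'/q$ singular lines meeting $A$. A singular line with $i\ge2$
points of $A$ has at most $q-1$ points of $\fG$, and $i-1\le\binom i2$. Hence
\[ \sum_{p\in\fG}|A\cap p^\perp|\le|\fG|\,ca'/q+(q-1)E, \]
where $E$ is the number of unordered pairs of distinct orthogonal points of $A$. By
\eqref{e:mix} we have $2E\le|A|(ca_1+q^{n-1}-1)\le|A|c(a+\lambda)$. Bounding the left side
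from below by \eqref{e:mix} and dividing by $c|\fG|$, we get
\[ a_1\Bigl(1-\lambda\sqrt{\frac{d}{a(1-d)}}-\frac{(q-1)(a+\lambda)}{2(1-d)}\Bigr)
   \le\frac{a'}q. \]
This contradicts \eqref{e:proj}, as $a_1>a$ and all our bounds $a'$ are positive.

If $k=3$, no singular line $\ell$ through $p\in\fG$ has two points of $\fZ$. Indeed,
$\varphi_p$ would vanish on the singular lines of $\ell^\perp/p$ and so be decomposable, by
Lemma~\ref{l:tan}. Thus the term $(q-1)E$ is not needed in this case.
\end{proof}

By Lemma~\ref{l:dec}, every non-zero decomposable residue has $w\ge\mu$, where
\begin{equation}\label{e:mu}
 \mu:=1-q^{-3}\ \text{ for $q$ odd},\qquad \mu:=1-\frac{q^{-6}}{1-q^{-2}}\ \text{ for $q$ even}.
\end{equation}
So, provided $\nu_{k-1}\ge\mu$, Lemma~\ref{l:rec}\,a) yields
\begin{equation}\label{e:w}
 w(\varphi)\ge\frac{1-q^{-2n}}{1-q^{-k}}\bigl((1-d_k)\nu_{k-1}+(d_k-z_k)\mu\bigr).
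\end{equation}
This also holds for $k=2$, where the term with $\nu_1$ is absent. The factor in front is at
least $1+q^{-k}$. It remains to solve these recursions.

\medskip\noindent\fbox{Suppose $q\ge3$.}
Put $\rho:=7/(6q)$. We can take $d_k=\rho^{k-2}$ and $z_k=f_k=3q^{-4}\rho^{k-2}$. For $k=2$
this is Claim~\ref{c:base}. For $k\ge3$ we have $n\ge5$, and Claim~\ref{c:line} gives $d_k$
because $(1+q^{-4})(1+3(q-1)q^{-4})<7/6$. Moreover $\lambda\le q^{-4}$, $d_k\le7/18$ and
$f_k\le\frac76q^{-4}$. So for $a=f_k$ and $d=d_k$ the two terms subtracted in \eqref{e:proj}
are at most $0.083a$ and $0.044a$. Their sum is less than $a/7=a-f_{k-1}/q$, and
Claim~\ref{c:proj} gives $f_k$.

Define $x_2:=q^{-2}-2q^{-4}-3q^{-6}$ and $x_k:=x_{k-1}-(q^{-2}+q^{-4})\rho^{k-2}+q^{-k}$. This
sequence decreases to $q^{-2}-\kappa(q)q^{-3}$, where
\[ \kappa(q)=\frac2q+\frac3{q^3}+\frac{q^2}{(6q-7)(q-1)}+\frac7{q(6q-7)}. \]
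The function $\kappa$ is decreasing, with $\kappa(3)<3/2$ and $\kappa(4)<1$. By \eqref{e:w} we
can take $\nu_k=\mu(1+x_k)$. Indeed, for $k=2$ we have
$(1+q^{-2}+q^{-4}+q^{-6})(1-3q^{-4})\ge1+x_2$. For $k\ge3$ the number
$y:=(1-d_k)x_{k-1}-f_k$ is positive and at least $x_k-q^{-k}$, so
$(1+q^{-k})(1+y)\ge1+x_k$.

For $q$ odd we get $w(\varphi)>(1-q^{-3})(1+\frac32q^{-3})>1$. For $q\ge4$ even we get
\[ w(\varphi)>\mu(1+q^{-2}-q^{-3})>(1+q^{-2})(1-q^{-3})>(1-q^{-3})^{-1}. \]

\medskip\noindent\fbox{Suppose $q=2$.}
We show that the following bounds are valid.
\[ \begin{array}{c|cccc}
 & k=2 & k=3 & k=4 & k\ge5\\ \hline
 d_k & 1    & 19/33  & 0.333 & 7.1\cdot2^{-k}-32\cdot4^{-k}\\
 f_k & 2/17 & 0.08   & 0.045 & 0.8\cdot2^{-k}-1.2\cdot4^{-k}\\
 z_k & 2/17 & 0.0685 & 0.038 & 0.68\cdot2^{-k}-1.2\cdot4^{-k}
\end{array} \]
The first column follows from Claim~\ref{c:base}. For $k=3,4,5$ the first factor in
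Claim~\ref{c:line} is at most $17/33$, $33/65$, $65/129$, which gives $d_k$. In the same three
cases $\lambda$ is at most $16/511$, $32/2047$, $64/8191$. With $d=d_k$, the left side of
\eqref{e:proj} then exceeds
\[ 0.0591,\ 0.0406,\ 0.0227\ \text{ for }a=f_k,\qquad
   0.0589,\ 0.0343,\ 0.0191\ \text{ for }a=z_k, \]
where the third term is omitted for $z_3$. These numbers exceed $f_{k-1}/2$ and $z_{k-1}/2$
respectively.

For $k\ge6$, Claim~\ref{c:line} allows $d=8\cdot2^{-k}\le1/8$, and
$\lambda\le0.2501\cdot2^{-k}$. If $a\le\alpha2^{-k}$, the terms subtracted in \eqref{e:proj} add
up to at most
\[ \Bigl(0.2501\sqrt{64\alpha/7}+\tfrac47\alpha(\alpha+0.2501)\Bigr)4^{-k}. \]
For $\alpha=7.1$ this is less than $32\cdot4^{-k}=d_k-d_{k-1}/2$. For $\alpha=0.8$ it is less
than $1.2\cdot4^{-k}=f_k-f_{k-1}/2=z_k-z_{k-1}/2$. So Claim~\ref{c:proj} gives all three rows.

We turn to the weights; here $\mu=47/48>0.979$. For $k=2$ all non-zero residues have $w=1$, so
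Lemma~\ref{l:rec}\,a) gives $\nu_2=\frac{255}{256}\cdot\frac43\cdot\frac{15}{17}=\frac{75}{64}$.
By Lemma~\ref{l:rec}\,c) we can take $\nu_3=1.1444<\frac{125}{128}\nu_2$. By \eqref{e:w} we can
then take
\begin{align*}
 \nu_4&=1.1219<\tfrac{4095}{3840}\,(0.667\,\nu_3+0.295\cdot0.979),\\
 \nu_5&=1.1094<\tfrac{16383}{15872}\,(0.809375\,\nu_4+0.1705\cdot0.979).
\end{align*}
For $k\ge6$ we have $(1+2^{-k})d_k\le7.1\cdot2^{-k}$ and $(1+2^{-k})z_k\le0.68\cdot2^{-k}$, so
\eqref{e:w} gives $w(\varphi)\ge\nu_{k-1}-2^{-k}(6.1\nu_{k-1}-6.42\mu)$. Thus the decreasing
sequence $\nu_k:=\nu_{k-1}-2^{-k}(6.1\nu_5-6.42\mu)$ consists of valid bounds, and in every
degree
\begin{equation}\label{e:tail}
 w(\varphi)>\nu_5-\frac{6.1\nu_5-6.42\mu}{32}.
\end{equation}
The right side exceeds $1.094>35/32=(1+2^{-2})(1-2^{-3})$.

Finally let $m\ge3$. For $k=2$, Claim~\ref{c:base} bounds the density of $\fZ$ by
$\frac1{16}+\frac{15}{1023}<0.078$, so $w(\varphi)>1.228$. By Lemma~\ref{l:rec}\,c),
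$w(\varphi)>1.228\,(127/128)^3>1.19$ for $k\le5$. Hence \eqref{e:tail} holds with
$\nu_5=1.19$, and gives $w(\varphi)>1.15>8/7$.
\end{proof}

\subsection{Weight of $\varphi$ when $N\not\subseteq\Rad(\varphi)$}\label{s:out}
Let $q$ be even and let $\varphi$ be a word of degree $k\ge2$ which is not symplectic. Then
$\gamma:=\varphi^N$ is a non-zero symplectic word of degree $k-1$ and corank $m+1$. Put
\[ r(\varphi):=q^{-D}\,|\{X\in\supp(\varphi):\gamma|_X=0\}|. \]

\begin{lemma}\label{l:nuc}
We have $w(\varphi)\ge(1-q^{-m-1})\,w(\gamma)+r(\varphi)$.
\end{lemma}
\begin{proof}
If $Y\in\supp(\gamma)$, then $\varphi_Y(e_0)\ne0$. By \eqref{e:k1}, $Y$ lies in at least
$q^{2m+1}-q^m$ members of $\supp(\varphi)$. A singular $k$-space $X$ with $\gamma|_X\ne0$
contains exactly $q^{k-1}$ members of $\supp(\gamma)$. So at least
$q^{1-k}(q^{2m+1}-q^m)\wt(\gamma)$ members $X$ of $\supp(\varphi)$ have $\gamma|_X\ne0$. Now use
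$D(n,k)=D(n,k-1)+2m+2-k$.
\end{proof}

\begin{lemma}\label{l:r}
Suppose that the word $\gamma$ is decomposable and the word $\varphi$ is not. Let $w_0$ be the
least value of $w$ on the non-zero symplectic words of degree $k+1$ on $V$. Then
\[ r(\varphi)\ge q^{-2}\Bigl(1-\frac1{2q(q-1)}\Bigr)w_0, \]
and $r(\varphi)\ge q^{-2}w_0$ if $k=2$.
\end{lemma}
\begin{proof}
Write $\gamma\equiv h_1\wedge\dots\wedge h_{k-1}$ and $W:=\langle h_1,\dots,h_{k-1}\rangle$. Each
non-zero $h\in W$ vanishes on $N$, so $h=p^\flat$ for a singular vector $p$. The word
$h\wedge\varphi$ is symplectic, because $(h\wedge\varphi)^N=h\wedge\gamma\equiv0$. Put
\[ \cS_h:=\{X\in\supp(\varphi):X\subseteq p^\perp,\ p\notin X\}. \]
Every $X\in\cS_h$ has $\gamma|_X=0$. The map $Z\mapsto Z\cap p^\perp$ sends
$\supp(h\wedge\varphi)$ onto $\cS_h$. Its fibre over $X$ corresponds to the $q^{2m-1}$ singular
points of $V_X$ not orthogonal to $p$. As $D(n,k+1)=D+2m-1-k$, we obtain
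\begin{equation}\label{e:S}
 |\cS_h|=q^{D-k}\,w(h\wedge\varphi).
\end{equation}

Suppose that $h\wedge\varphi\equiv0$ for all $h\in W$. For $0\ne h=p^\flat\in W$ we then have
$C(p)=B(p)$, so $C(p)=0$ by Lemma~\ref{l:rec}\,b). Any singular $(k-2)$-space $P$ lies in the
kernel $p^\perp$ of some such $h$. Hence $\varphi_P$ vanishes on all singular lines of a tangent
hyperplane of $V_P$, and is decomposable by Lemma~\ref{l:tan}. Repeated use of
Theorem~\ref{t:glue} shows that $\varphi$ is decomposable, a contradiction.

So the linear map sending $h\in W$ to the word $h\wedge\varphi$ is non-zero, and we can choose
$q^{k-2}$ pairwise non-proportional forms $h$ outside its kernel. For $k=2$ the lemma now follows
from \eqref{e:S}. In general, let $h,h'$ be two of the chosen forms. If
$Z\in\supp(h\wedge\varphi)$ is mapped into $\cS_h\cap\cS_{h'}$, then $Z$ lies in one of the $q$
tangent hyperplanes $\ker(h'+th)$, $t\in\FF_q$. Lemma~\ref{l:rec}\,c), applied to
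$h\wedge\varphi$, gives $|\cS_h\cap\cS_{h'}|\le|\cS_h|/((q-1)q^{k-1})$. Consequently
\[ \Bigl|\bigcup_h\cS_h\Bigr|
 \ge\sum_h\Bigl(|\cS_h|-\frac12\sum_{h'\ne h}|\cS_h\cap\cS_{h'}|\Bigr)
 \ge\Bigl(1-\frac1{2q(q-1)}\Bigr)\sum_h|\cS_h|, \]
and \eqref{e:S} completes the proof.
\end{proof}

Combining these lemmas with Section~\ref{s:in}, we obtain a bound for every word which is not
decomposable.

\begin{theorem}\label{t:gap}
Let $\varphi$ be a word of $\cP_{n,k}$ which is not decomposable.
\begin{enumerate}[{\rm a)}]
\item If $m\ge2$, then $w(\varphi)>1$, for every $q$.
\item If $m=1$ and $q$ is even, then $w(\varphi)>(1-q^{-3})(1-q^{-4})$. If moreover $k=2$, then
$w(\varphi)\ge1-q^{-4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $q$ is odd or $\varphi$ is symplectic, use Theorem~\ref{t:in}, Lemma~\ref{l:sp}\,a) and
Theorem~\ref{t:sp}. So let $q$ be even and $\gamma\not\equiv0$.

Suppose that $\gamma$ is not decomposable. Apply Theorem~\ref{t:in} to $\gamma$, whose corank is
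$m+1$. By Lemma~\ref{l:nuc} we get $w(\varphi)>1$ if $m\ge2$, and
$w(\varphi)>(1-q^{-2})(1+q^{-2})(1-q^{-3})=\sigma$ if $m=1$.

Suppose that $\gamma$ is decomposable, as is always the case for $k=2$. Then $w(\gamma)\ge\mu$,
with $\mu$ as in \eqref{e:mu}. Put $t:=q^{-2}\bigl(1-\frac1{2q(q-1)}\bigr)\sigma$. We have
\[ \mu+t>1+q^{-2}-q^{-3}. \]
Indeed, $\mu+t=\frac{47}{48}+\frac{315}{2048}>1.13$ for $q=2$, while $\mu\ge1-2q^{-6}$ and
$t\ge q^{-2}-q^{-4}$ for $q\ge4$. By Lemmas~\ref{l:sp}, \ref{l:nuc} and~\ref{l:r},
\begin{align*}
 w(\varphi)&\ge(1-q^{-3})\mu+t>1+q^{-2}-2q^{-3}\ge1&&\text{if }m\ge2,\\
 w(\varphi)&\ge(1-q^{-2})(\mu+t)>\sigma&&\text{if }m=1.
\end{align*}
If $m=1$ and $k=2$, then $n=3$, $w(\gamma)=1$ and $w_0\ge1-q^{-2}$. The same lemmas give
$w(\varphi)\ge1-q^{-2}+q^{-2}(1-q^{-2})=1-q^{-4}$.
\end{proof}

For $m=1$ the two bounds in Theorem~\ref{t:gap}\,b) are the values in part (2) of the Main
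Theorem, divided by $q^D$. So Theorem~\ref{t:gap} and Corollary~\ref{c:dec} together prove the
Main Theorem.\hfill$\square$

\begin{remark}\label{final}
The hypothesis $k\le n-2$ cannot be dropped from part (3). Let $q$ be even,
$\eta=x_1x_2+x_3x_4+x_5x_6+x_7^2$ and $\varphi=x_1\wedge x_7+x_3\wedge x_5$. All forms
$\varphi+b\beta$ have rank at least $4$, so this word is not decomposable. Since $\Rad(\varphi)$
is a singular $3$-space, no residue of $\varphi$ has an elliptic kernel, and equality holds in
Lemma~\ref{l:nuc}. Here $\gamma=x_1$ and $r(\varphi)=q^{-2}$, so $\wt(\varphi)=q^7=q^D$.

For $q$ odd and $k=n-1$, part (2) fails when $k=2$, by \cite{KG}. We do not know whether it holds
when $k\ge3$. The second smallest weight of $\cP_{n,n}$ for general $n$ is also left open.
\end{remark}

\end{document}
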